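\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\centerline{\Large\bf Rotational Invariance and the Quantum Hall Effect on $R^4$}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Elvang and Polchinski found, in a solvable $SU(2)$ Hall model on $R^4$, that a flat boundary requires infinite isospin and that the boundary then breaks up into one-dimensional systems. We derive both conclusions from rotational invariance and a gap, without solving a model. For interacting particles in any isotropic gauge field of bounded strength, a finite bulk gap in a ball of radius $R$ forces the isospin to grow like $R^2$. This covers fractional as well as integer states. For free fermions, any isotropic gapped band that reaches radius $R$ holds at least of order $R^6$ states. If the kinetic energy is bounded, and the gauge group is $SU(2)$ or the number of internal states is of order $R^2$, then all but a small fraction of the edge states move in tubes whose width does not grow with $R$. All these powers of $R$ are optimal.
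\end{abstract}

\section{Introduction}

The four-dimensional quantum Hall effect of Zhang and Hu~\cite{hz} has an unusual thermodynamic limit. The fermions move on $S^4$ in an $SU(2)$ gauge field, and their isospin $I$ must grow as the square of the radius. Elvang and Polchinski~\cite{ep} examined the local physics by solving an $SU(2)$ model on flat $R^4$. They found that at finite $I$ its lowest Landau level either ends at a finite radius or has a density growing like $r^2$, so that a flat boundary again requires $I\to\infty$. In this limit the boundary is a family of one-dimensional systems, one for each line in $R^3$.

These conclusions were drawn for free particles in one vector potential, and it is natural to hope that they can be avoided. One could change the radial profile of the field, enlarge the gauge group, or let interactions produce an incompressible fluid of finite density. Later work gives some encouragement. Lattice models have Weyl fermions on the boundary with only a few internal states~\cite{qhz}. Li and Wu~\cite{lw} developed isotropic Landau levels at $I=\half$ and proposed Laughlin states in them, and Li, Zhang and Wu~\cite{lzw} found a planar version with a Weyl boundary. However, the lattice models are not isotropic, and in the continuum models the density of states grows without bound.

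We will show that the obstruction lies in the rotational symmetry itself. Section~2 defines the class of systems and reviews an example. In section~3 we allow pair interactions and prove an upper bound on the bulk gap, eq.~(\ref{gap}). At fixed isospin it falls like $1/R$, and it can remain finite only if $I\gtrsim R^2$. In section~4 we turn to free fermions and prove three inequalities for isotropic Slater determinants. One of them implies that the $r^2$ growth of the density is the slowest possible for any gapped isotropic band, eq.~(\ref{count}). In section~5 the other two are used to show that the boundary is one-dimensional, eq.~(\ref{wide}).

The earlier results that we know of concern particular backgrounds. The $R^6$ degeneracy of the Zhang-Hu model and its interpretation on $CP^3$ appear in refs.~\cite{hz,bchtz}, and fractional states on $S^4$ are studied in refs.~\cite{frac}. One-dimensional edge propagation was derived on $CP^k$ in refs.~\cite{kn}, and for Abelian fields with anisotropic traps in ref.~\cite{eos}. Our variational method descends from refs.~\cite{feyn,lsm}, and from the sum-rule and uncertainty-principle proofs of Goldstone-type theorems~\cite{gold}. It is known that continuous translation invariance at finite density obstructs a unique gapped ground state in the absence of a magnetic field~\cite{wat}. Here there is a field, and no translation invariance is assumed. Other bounds relating the gap to localization and density are given in refs.~\cite{kiv,of}.

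\section{Isotropic Hall systems on $R^4$}

\subsection{The model}

We set $\hbar=1$ and $r^2=x_ax_a$, with $a=1,\ldots,4$. The one-particle Hamiltonian is
\begin{equation}
H=\frac{p_ap_a}{2m}+V(x)\ ,\qquad p_a=-i\partial_a-A_a(x)\ ,\qquad [p_a,p_b]=iF_{ab}\ .
\label{ham}
\end{equation}
Here $A_a$ and $V$ are smooth Hermitian matrices acting on an isospin space of finite dimension $D$. The gauge group is arbitrary.

We call the system {\it isotropic} if rotations, combined with gauge transformations, give an action of $SU(2)\times SU(2)$ that preserves $A_a$ and $V$. In the gauge $x_aA_a=0$ the compensating gauge transformations are constant. The generators are then
\begin{equation}
J_{ab}=-i(x_a\partial_b-x_b\partial_a)+S_{ab}
\end{equation}
with constant matrices $S_{ab}$. Under $J_{ab}$, $p_a$ is a vector and $V$ a scalar. The two $SU(2)$ algebras have spins $k_1,k_2$ and third components
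\begin{equation}
K_{1,3}=\half(J_{12}-J_{34})\ ,\qquad K_{2,3}=\half(J_{12}+J_{34})\ .
\end{equation}

Decompose the isospin space under the $SO(3)$ generated by $S_{12},S_{23},S_{31}$. Let $I$ be the largest spin that occurs and $I_0$ the smallest, so that $D\geq 2I+1$. For a nonvanishing $SU(2)$ field in an irreducible representation, $I=I_0$ is the usual isospin and $D=2I+1$.\footnote{A homomorphism from $SU(2)\times SU(2)$ to $SU(2)$ is either trivial or conjugate to the projection on one factor. If it is trivial then $A_a$ is radial, and so vanishes in our gauge.}

\subsection{An example}

To test our bounds we use case I of ref.~\cite{ep}. With $I_i$ the isospin matrices, $\eta^i_{ab}$ the 't Hooft symbol and $b=BI>0$, it is
\begin{equation}
A_a=-\frac B2\,\eta^i_{ab}x_bI_i\ ,\qquad V=-\frac{b^2r^2}{8mI}-\frac bm\ .
\label{example}
\end{equation}
For $I=\half$ this is the four-dimensional model of ref.~\cite{lw}. Writing $k_2=k_1+I-j$, the spectrum found in ref.~\cite{ep} is
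\begin{equation}
E=\frac{b}{2m}(n-2k_1)+\frac{B}{2m}\,j\,(2k_1+2I+1-j)\ ,
\end{equation}
where $n-2k_1=0,2,4,\ldots$ and $0\leq j\leq 2\min(k_1,I)$. The lowest Landau level (LLL) has $n=2k_1$ and $j=0$, and the gap above it is $b/m$. Its highest weight states are $(x_1+ix_2)^ne^{-br^2/4}|I,I\rangle$. For each $n$ there are $(n+1)(n+2I+1)$ states, with $\langle r^2\rangle=2(n+2)/b$. The number within a large radius $R$ is therefore
\begin{equation}
N\approx \frac{(bR^2)^3}{24}+\frac{I\,(bR^2)^2}{4}\ .
\label{excount}
\end{equation}
The field strength obeys $\|F_{ab}\|\leq b+b^2r^2/4I$, and in the LLL $\langle p_ap_a\rangle=2b+b^2\langle r^2\rangle/4I$. Both are of order $b$ out to radius $R$ when $I\gtrsim bR^2$.

\section{The bulk}

\subsection{A bound on the gap}

Consider particles of either statistics with
\begin{equation}
{\bf H}=\sum_j H_j+\sum_{i<j}U(|x_i-x_j|)\ ,
\end{equation}
where $H$ is isotropic and includes any confining potential. Let $\Psi$ be a ground state. It need not be unique or rotationally invariant. We assume only that it is regular enough for the expectation values below to exist.

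A droplet has low-lying edge modes, so the gap must be defined locally. For Hermitian $X$, the state $(X-\langle X\rangle)\Psi$ has mean excitation energy $\half\langle[X,[{\bf H},X]]\rangle/\Var X$. We say that the ball $r\leq R$ has {\it bulk gap} $\Delta$ if
\begin{equation}
\half\langle[X,[{\bf H},X]]\rangle\geq\Delta\Var X
\label{bulkgap}
\end{equation}
for one-body operators $X$ supported in the ball. Only four such operators will be needed.

Let $\theta$ be the indicator function of the ball and $\chi=(1-r/R)\theta$. The ball contains on average $N_R=\sum_j\langle\theta_j\rangle$ particles. Define the intensive quantities
\begin{gather}
\sigma=\frac{1}{R^2N_R}\sum_j\langle\chi_j^2r_j^2\rangle\ ,\qquad
\bar p^{\,2}=\frac1{N_R}\sum_{j,a}\|\theta_j\,p_{ja}\Psi\|^2\ ,\nonumber\\
\varepsilon=\frac1{N_R}{\sum_{i<j}}'\,\bigl\langle|x_i-x_j|^2\,\|\partial\partial U\|\bigr\rangle\ .
\end{gather}
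The primed sum is over pairs with at least one member in the ball, and $\partial\partial U$ is the Hessian. For a uniform density $\sigma=1/42$. The quantity $\bar p^{\,2}/2m$ is the kinetic energy per particle, and $\varepsilon$ is an interaction energy per particle. Finally, let $F_0$ bound $\|F_{ab}u_av_b\|$ in the ball, for all orthonormal $u,v$.

We claim that {\it for any isotropic gauge field and any pair potential,}
\begin{equation}
m\Delta\leq\frac4\sigma\left[\frac{2I+1}{R^2}+\frac{\sqrt{(2I+1)F_0}+\frac32\bar p+\sqrt{m\varepsilon/2}}{R}\right].
\label{gap}
\end{equation}
The idea is that a gapped fluid needs an angular momentum of order $m\Delta R^2$ per particle. The motion supplies only $\bar pR$, so the rest must be stored in the field. An isotropic field can store that much only if $I$ is large.

\subsection{The angular momentum of the field}

Following ref.~\cite{jm}, split the conserved angular momentum into a kinetic part and a field part,
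\begin{equation}
J_{ab}=\Lambda_{ab}+\mu_{ab}(x)\ ,\qquad \Lambda_{ab}=x_ap_b-x_bp_a\ ,\qquad \mu_{ab}=S_{ab}+x_aA_b-x_bA_a\ .
\end{equation}
For a constant field in two dimensions $\mu=Br^2/2$. We now show that at fixed $I$ and $F_0$ an isotropic field allows only linear growth.

Both $J_{ab}$ and $\mu_{ab}$ are tensors, so
\begin{equation}
[\Lambda_{14},\Lambda_{24}]=iJ_{12}-2i\mu_{12}+[\mu_{14},\mu_{24}]\ .
\end{equation}
At the point $x=(0,0,0,r)$ a direct calculation of the left side gives $i\Lambda_{12}+ir^2F_{12}$, and at this point $\mu_{12}=S_{12}$. Hence $\mu_\pm=\mu_{14}\pm i\mu_{24}$ satisfy
\begin{equation}
[S_{12},\mu_\pm]=\pm\mu_\pm\ ,\qquad [\mu_+,\mu_-]=2(S_{12}+r^2F_{12})\ .
\label{ladder}
\end{equation}
The first relation is covariance under the rotations that fix the point. The second is the usual formula for the curvature of an invariant connection~\cite{wang}.

Let $C_s$ be the norm of $\mu_-\mu_+$ on the eigenspace $S_{12}=s$. This is also the norm of $\mu_+\mu_-$ on the eigenspace $s+1$, and it vanishes if $s+1>I$. For $s\geq-\half$, eq.~(\ref{ladder}) gives
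\begin{equation}
C_s\leq C_{s+1}+2(s+1)+2r^2F_0\ .
\end{equation}
At most $I+\half$ iterations reach the top of the ladder, and so
\begin{equation}
C_s\leq(I+\half)^2+(2I+1)r^2F_0\ .
\end{equation}
For $s\leq-1$ the same bound follows by iterating downward. It therefore bounds $\|\mu_+\|^2$, and hence $\|\mu_{14}\|^2$.

Any point and any 2-plane can be rotated so that the point lies on the 4-axis and the plane is spanned by $e_1$ and $e_2\cos\gamma+e_4\sin\gamma$. The corresponding component of $\mu$ is $\mu_{12}\cos\gamma+\mu_{14}\sin\gamma$. Thus throughout the ball
\begin{equation}
\|\mu_{12}(x)\|\leq\bar\mu\equiv2I+\half+R\sqrt{(2I+1)F_0}\ .
\label{mubound}
\end{equation}

\subsection{Trial states}

Write $J=J_{12}$ and $\Lambda=\Lambda_{12}$, and for $\alpha=1,2$ let $y_\alpha=\chi x_\alpha$. Exchanging the 1-2 and 3-4 planes if necessary, we may assume that
\begin{equation}
\sum_j\langle y_1^2+y_2^2\rangle_j\geq\half\sigma R^2N_R\ .
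\label{plane}
\end{equation}
The four trial operators are two density waves and two modulated rotations,
\begin{equation}
Y_\alpha=\sum_j(y_\alpha)_j\ ,\qquad O_\alpha=\sum_j\half\{J,y_\alpha\}_j\ .
\end{equation}
They obey $[O_1,Y_2]=-i\sum_j(y_1^2)_j$ and $[O_2,Y_1]=i\sum_j(y_2^2)_j$. Define
\begin{equation}
\Sigma_Y=\sum_\alpha\langle[Y_\alpha,[{\bf H},Y_\alpha]]\rangle\ ,\qquad
\Sigma_O=\sum_\alpha\langle[O_\alpha,[{\bf H},O_\alpha]]\rangle\ .
\end{equation}
The uncertainty principle for the two pairs, with eqs.~(\ref{bulkgap}) and~(\ref{plane}) and the Schwarz inequality, gives
\begin{equation}
\half\sigma R^2N_R\,\Delta\leq\sqrt{\Sigma_Y\Sigma_O}\ .
\label{unc}
\end{equation}

The Jacobian of the map $x\mapsto\chi x$ has eigenvalues $\chi$ and $1-2r/R$ inside the ball, so this map does not increase distances.\footnote{Only first derivatives of $\chi$ enter the results, so its kinks can be rounded off with arbitrarily small effect.} With $y=y_1+iy_2$ it follows that $|\nabla y|^2\leq2\theta$. The $f$-sum rule then gives
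\begin{equation}
\Sigma_Y=\frac1m\sum_j\langle|\nabla y|^2\rangle_j\leq\frac{2N_R}m\ .
\label{sigy}
\end{equation}

Next consider the one-body part of $\Sigma_O$. For one particle let $O=O_1+iO_2=y(J+\half)$. We need the Hermitian part of $[O^\dagger,[H,O]]$. Since $H$ commutes with $J$, while $y$ and $[H,y]$ raise $J$ by one,
\begin{align}
[O^\dagger,[H,O]]&=(J+\half)^2\,\bar y\,[H,y]-(J-\half)^2\,[H,y]\,\bar y\nonumber\\
&=(J^2+{\textstyle\frac14})\,[\bar y,[H,y]]+J\,\{\bar y,[H,y]\}\ .
\end{align}
From $[H,y]=-i\{p_a,\partial_ay\}/2m$ one finds
\begin{equation}
[\bar y,[H,y]]=\frac{|\nabla y|^2}{m}\ ,\qquad \{\bar y,[H,y]\}=-\frac im\{p_a,\bar y\,\partial_ay\}\ .
\end{equation}
The Hermitian part of the last expression is $2\chi^2\Lambda/m$. Therefore
\begin{equation}
\sum_\alpha[O_\alpha,[H,O_\alpha]]=\frac1m\Bigl[(J^2+{\textstyle\frac14})|\nabla y|^2+2\chi^2J\Lambda\Bigr]\ .
\label{onebody}
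\end{equation}
Note that the potential $V$ has dropped out.

For the interaction of particles $i$ and $j$, let $\phi_i,\phi_j$ be their angles in the 1-2 plane. On scalar functions $[O_\alpha,\cdot\,]$ acts as $-i$ times the vector field $y_\alpha(x_i)\partial_{\phi_i}+y_\alpha(x_j)\partial_{\phi_j}$, and the double commutator is the square of this vector field applied to $U$. The terms with one derivative of $U$ cancel in the sum over $\alpha$, because $\partial_\phi|y|^2=0$. Since $U$ depends on the angles only through $\phi_i-\phi_j$, what remains is
\begin{equation}
-|y(x_i)-y(x_j)|^2\,\partial_{\phi_i}\partial_{\phi_j}U\leq|y(x_i)-y(x_j)|^2\,r_ir_j\,\|\partial\partial U\|\ .
\end{equation}
This vanishes if both particles are outside the ball. Otherwise it is at most $R^2|x_i-x_j|^2\|\partial\partial U\|$. That is immediate when both are inside. When $r_i\leq R<r_j$ it follows from $|y(x_i)|\leq\chi_ir_i$ and $\chi_ir_j\leq r_j-r_i$. The interactions thus contribute at most $R^2N_R\,\varepsilon$ to $\Sigma_O$.

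Finally, $\sum_j\|\theta_j\Lambda_j\Psi\|^2\leq N_RR^2\bar p^{\,2}$, and by eq.~(\ref{mubound}) $\sum_j\|\theta_jJ_j\Psi\|^2\leq N_R(R\bar p+\bar\mu)^2$. Inserting these in eq.~(\ref{onebody}),
\begin{align}
\Sigma_O&\leq\frac{2N_R}m\Bigl[(R\bar p+\bar\mu)(2R\bar p+\bar\mu)+{\textstyle\frac14}+\half mR^2\varepsilon\Bigr]\nonumber\\
&\leq\frac{2N_R}m\Bigl[\bar\mu+\half+{\textstyle\frac32}R\bar p+R\sqrt{m\varepsilon/2}\,\Bigr]^2\ .
\end{align}
Together with eqs.~(\ref{unc}) and~(\ref{sigy}) this is the bound~(\ref{gap}). QED

\subsection{Discussion}

In a thermodynamic limit $F_0$, $\bar p$ and $\varepsilon$ stay bounded and $\sigma$ stays away from zero. At fixed $I$ the trial states then include an excitation of energy $O(1/R)$, as for a phonon. Conversely, a gap that survives as $R\to\infty$ requires
\begin{equation}
I\geq c\,R^2\ ,
\end{equation}
where $c>0$ depends only on $m\Delta$, $\sigma$ and $F_0$, and $R$ is large enough.

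The power is optimal. Fill the LLL of the model~(\ref{example}), with $I\approx bR^2$. Every excitation costs at least $b/m$, the density in the ball is uniform to within a bounded factor, and $F_0$ and $\bar p^{\,2}$ are of order $b$. Both sides of eq.~(\ref{gap}) are then of order $b$.

\section{Landau levels}

We now drop the interactions, and also the bound on the field strength.

\subsection{Locality}

Let $H$ be isotropic, with no confining potential, and suppose that its spectrum lies in $[0,w]\cup[w+\Delta,\infty)$. Let $P$ project on the lower band and let $Q=1-P$. A degenerate LLL has $w=0$. The gap will enter only through the following estimate, which is of Combes-Thomas type~\cite{ct}. For real $f(x)$ with $|\nabla f|\leq1$,
\begin{equation}
\|QfP\|\leq\xi\ ,\qquad \xi\equiv\frac{\sqrt w+\sqrt{w+\Delta}}{\Delta\sqrt{2m}}\ .
\label{local}
\end{equation}
For $w=0$, $\xi^2=1/2m\Delta$.

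To see this, take $f$ bounded; the general case follows by truncation. With $\dot f=i[H,f]$ and any real $q$,
\begin{equation}
0\leq e^{-iqf}He^{iqf}=H+q\dot f+\frac{q^2|\nabla f|^2}{2m}\ .
\end{equation}
Choosing $q=\pm\sqrt{2mE}$ with $E>0$ shows that $(H+E)^{-1/2}\dot f\,(H+E)^{-1/2}$ has norm at most $(2mE)^{-1/2}$. The operator $X=QfP$ satisfies
\begin{equation}
X=(H+E)^{-1}X(H+E)-i(H+E)^{-1}Q\dot fP\ .
\end{equation}
Hence $\|X\|\leq t\|X\|+\sqrt{t/2mE}$, where $t=(w+E)/(w+\Delta+E)$. Solving for $\|X\|$ and letting $E\to\sqrt{w(w+\Delta)}$ gives eq.~(\ref{local}).

Now consider the projected radius $\hat r=PrP$, in the spirit of ref.~\cite{kiv}. It commutes with rotations. Its spectrum is discrete, because states of bounded energy have locally bounded gradients. Let $|v\rangle$ be an orthonormal eigenbasis of the band, with eigenvalues $r_v$. By eq.~(\ref{local}),
\begin{equation}
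\|(r-r_v)v\|\leq\xi\ ,\qquad \sum_a\|Qx_av\|^2\leq4\xi^2\ .
\label{loc1}
\end{equation}
In particular at least $3/4$ of the probability in $|v\rangle$ lies within $2\xi$ of the radius $r_v$.

Let $f_{vv'}=\sum_a|\langle v'|x_a|v\rangle|^2$. Since $r$ and $x_a$ commute,
\begin{equation}
(r_{v'}-r_v)\langle v'|x_a|v\rangle=\langle v'|\,x_aQr-rQx_a\,|v\rangle\ ,
\end{equation}
and so $\sum_{v'}f_{vv'}(r_{v'}-r_v)^2\leq16\xi^4$. Also $\sum_{v'}f_{vv'}\leq(r_v+\xi)^2$. Together these give
\begin{equation}
\sum_{v'}f_{vv'}\,|r_{v'}-r_v|\leq4\xi^2(r_v+\xi)\ .
\label{loc2}
\end{equation}

For a projector $\Gamma$ of finite rank define
\begin{equation}
g(\Gamma)=\sum_a\Tr\,\Gamma x_a(1-\Gamma)x_a\ .
\end{equation}
This is the variance of the total dipole moment in the Slater determinant that fills $\Gamma$. Let $u_v$ stand for either $r_v$ or $|r_v-R|$, and let $\Gamma_u$ project on the states with $u_v\leq u$. The transition $v\to v'$ contributes to $g(\Gamma_u)$ only when $u_v\leq u<u_{v'}$, an interval of length at most $|r_v-r_{v'}|$. Eqs.~(\ref{loc1}) and~(\ref{loc2}) therefore imply
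\begin{equation}
\int_{u_0}^{u_1}du\,g(\Gamma_u)\leq4\xi^2\sum_{v:\,u_v\leq u_1}(u_1-u_0+r_v+\xi)\ .
\label{average}
\end{equation}
Thus the gap makes the dipole fluctuations small. We next show that isotropy makes them large.

\subsection{Isotropic Slater determinants}

Let $\Gamma$ be any rotationally invariant projector of rank $N$ with $\Tr\Gamma r^2$ finite, and write $g=g(\Gamma)$. Label the irreducible representations by their dimensions, $\lambda=(d_1,d_2)$ with $d_i=2k_i+1$. Let $\Pi_\lambda$ project on all states of type $\lambda$. Define
\begin{equation}
\alpha_\lambda=d_1d_2\sum_\psi\langle\psi|x_1^2+x_2^2|\psi\rangle\ ,\qquad
\beta_\lambda=d_1d_2\sum_\psi\langle\psi|x_3^2+x_4^2|\psi\rangle\ ,
\end{equation}
where $\psi$ runs over an orthonormal basis of the highest weight states of type $\lambda$ in $\Gamma$. Also let
\begin{equation}
M_\lambda=\alpha_\lambda+\beta_\lambda=\Tr\Gamma\Pi_\lambda r^2\ ,\qquad
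c_\lambda=\frac{M_\lambda}2\Bigl(\frac1{d_1}+\frac1{d_2}\Bigr)\ .
\end{equation}
We will prove
\begin{align}
\sum_\lambda c_\lambda&\leq g\ ,\label{ineq1}\\
\sum_\lambda\alpha_\lambda\beta_\lambda&\leq4g^2\ ,\label{ineq2}\\
\Tr\Gamma r^2&\leq N^{1/3}g\ .\label{ineq3}
\end{align}
These are analogs, on the lattice of representations, of the Hardy, Gagliardo-Nirenberg and isoperimetric inequalities. The last is an equality when $\Gamma$ consists of one singlet state.

\subsubsection{Transition strengths}

Multiplication by $x_a$ moves $\lambda$ by one of the four steps $\tau=(\pm1,\pm1)$. Define the strengths
\begin{equation}
T_\tau(\lambda)=\sum_a\Tr\,\Gamma\Pi_\lambda\,x_a\Pi_{\lambda+\tau}x_a\ ,\qquad \sum_\tau T_\tau(\lambda)=M_\lambda\ .
\end{equation}
They vanish if $\lambda+\tau$ has a zero entry. By invariance the trace over a multiplet is $d_1d_2$ times the value in its highest weight state $\psi$.

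Let $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. The operators $z_1,\bar z_2,z_2,\bar z_1$ have weights $++$, $+-$, $-+$, $--$ under $(K_{1,3},K_{2,3})$. For any projector $\Pi$, $\sum_a\|\Pi x_a\psi\|^2$ is half the sum of $\|\Pi z\psi\|^2$ over these four. For one $SU(2)$, the product of a highest weight state with spin up lies entirely in dimension $d+1$. Its product with spin down has probability $1/d$ for $d+1$ and $1-1/d$ for $d-1$.

It follows that $z_1\psi$ is purely of type $\lambda+(1,1)$, and the Wigner-Eckart theorem fixes the other three contributions to $T_{++}$. In particular $\bar z_2\psi$ has squared norm $\|z_1\psi\|^2/d_2$ in that type. The rest of $\bar z_2\psi$ is of type $\lambda+(1,-1)$, where $\bar z_1\psi$ contributes a further fraction $1/d_1$. The type $\lambda+(-1,1)$ is similar. Thus
\begin{gather}
2T_{++}=\Bigl(1+\frac1{d_1}\Bigr)\Bigl(1+\frac1{d_2}\Bigr)\alpha_\lambda\ ,\nonumber\\
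2T_{+-}=\Bigl(1+\frac1{d_1}\Bigr)\Bigl(\beta_\lambda-\frac{\alpha_\lambda}{d_2}\Bigr)\ ,\qquad
2T_{-+}=\Bigl(1+\frac1{d_2}\Bigr)\Bigl(\beta_\lambda-\frac{\alpha_\lambda}{d_1}\Bigr)\ .
\end{gather}
From these one reads off
\begin{gather}
T_{++}+T_{+-}=\frac{M_\lambda}2\Bigl(1+\frac1{d_1}\Bigr)\ ,\qquad
T_{++}+T_{-+}=\frac{M_\lambda}2\Bigl(1+\frac1{d_2}\Bigr)\ ,\label{marg}\\
T_{++}-T_{--}=c_\lambda\ ,\qquad T_{-+}-T_{+-}\leq c_\lambda\ ,\label{drift}\\
\alpha_\lambda\leq2T_{++}\ ,\qquad \beta_\lambda\leq2T_{+-}+2c_\lambda\ .\label{ab}
\end{gather}

Now split $T_\tau(\lambda)$ according to whether the final state lies in $\Gamma$. The part that stays in $\Gamma$ is symmetric under exchange of $\lambda$ and $\lambda+\tau$. Call the part that escapes $e_\tau(\lambda)\geq0$. Then
\begin{equation}
T_\tau(\lambda)\leq T_{-\tau}(\lambda+\tau)+e_\tau(\lambda)\ ,\qquad \sum_{\lambda,\tau}e_\tau(\lambda)=g\ .
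\label{balance}
\end{equation}

\subsubsection{The three inequalities}

Sum eq.~(\ref{balance}) over $\lambda$ with $\tau=(1,1)$, and use eq.~(\ref{drift}). This gives
\begin{equation}
\sum_\lambda c_\lambda\leq\sum_\lambda e_{++}(\lambda)\ ,
\label{hardy}
\end{equation}
which proves~(\ref{ineq1}).

Eqs.~(\ref{drift}) and~(\ref{balance}) also give
\begin{align}
T_{++}(\lambda)&\leq T_{++}(\lambda')+e_{++}(\lambda)\ ,&\lambda'&=\lambda+(1,1)\ ,\nonumber\\
T_{+-}(\lambda)&\leq T_{+-}(\lambda'')+c_{\lambda''}+e_{+-}(\lambda)\ ,&\lambda''&=\lambda+(1,-1)\ .
\end{align}
Iterate the first until $\lambda'$ leaves the finite set of types in $\Gamma$, and the second until $d_2=1$. By eq.~(\ref{ab}), $\alpha_\lambda$ is at most twice the sum of $e_{++}$ along the line through $\lambda$ with direction $(1,1)$. Likewise $\beta_\lambda$ is at most twice the sum of $e_{+-}+c$ along the line with direction $(1,-1)$. Two such lines meet at most once, so
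\begin{equation}
\sum_\lambda\alpha_\lambda\beta_\lambda\leq4\Bigl(\sum_\lambda e_{++}\Bigr)\Bigl(\sum_\lambda e_{+-}+\sum_\lambda c_\lambda\Bigr)\ .
\end{equation}
With eq.~(\ref{hardy}) this proves~(\ref{ineq2}).

For the last inequality let $M(d)$ and $e(d)$ be the sums of $M_\lambda$ and $e_{++}+e_{+-}$ over all $\lambda$ with $d_1=d$. By eq.~(\ref{marg}), the total strength from $d$ to $d+1$ is $\half(1+1/d)M(d)$, and from $d$ to $d-1$ it is $\half(1-1/d)M(d)$. Eq.~(\ref{balance}) becomes
\begin{equation}
\frac{M(d)}{d^2}-\frac{M(d+1)}{(d+1)^2}\leq\frac{2e(d)}{d(d+1)}\ ,\qquad\mbox{so}\qquad
\frac{M(d)}{d^2}\leq\sum_{d'\geq d}\frac{2e(d')}{d'(d'+1)}\ .
\end{equation}
Take the $\ell^{3/2}$ norm in $d$ with weight $d^2$, and apply the triangle inequality to the sum over $d'$. Since $(\sum_{d\leq d'}d^2)^{2/3}\leq\half d'(d'+1)$, the result is
\begin{equation}
\Bigl(\sum_dM(d)^{3/2}/d\Bigr)^{2/3}\leq\sum_{d'}e(d')\leq g\ .
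\end{equation}
Hence $\sum_\lambda M_\lambda^{3/2}/d_1\leq g^{3/2}$. The same holds with $d_2$, and so also with $\sqrt{d_1d_2}$, in the denominator. H\"older's inequality, summed over the types present in $\Gamma$, now gives
\begin{equation}
\sum_\lambda M_\lambda\leq\Bigl(\sum_\lambda\frac{M_\lambda^{3/2}}{\sqrt{d_1d_2}}\Bigr)^{2/3}\Bigl(\sum_\lambda d_1d_2\Bigr)^{1/3}\leq gN^{1/3}\ .
\end{equation}
QED

\subsection{The density of states}

Suppose that the band has a state at radius $R$, meaning that $R$ is an eigenvalue of $\hat r$. Let $N(s)$ be the number of states with $|r_v-R|\leq s$. {\it Then for every $0<s<R$,}
\begin{equation}
N(s)\geq\left[\frac{s\,(R-s)^2}{12\,\xi^2\,(R+2s+\xi)}\right]^3.
\label{count}
\end{equation}

To prove this take $u_v=|r_v-R|$. For $u\leq s$ each state in $\Gamma_u$ has $\langle r^2\rangle\geq(R-s)^2$, so by~(\ref{ineq3}) $g(\Gamma_u)\geq(R-s)^2N(u)^{2/3}$. Eq.~(\ref{average}) then says that for $u\leq s$
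\begin{equation}
N(u)\geq\nu Z(u)\ ,\qquad Z(u)=\int_0^udu'\,N(u')^{2/3}\ ,\qquad \nu=\frac{(R-s)^2}{4\xi^2(R+2s+\xi)}\ .
\end{equation}
Since $N\geq1$, $Z$ is positive for $u>0$, and it satisfies $Z'\geq(\nu Z)^{2/3}$. Integrating gives $\nu Z(s)\geq(\nu s/3)^3$. QED

Take $s=R/4$ and $R\geq2\xi$. The shell then holds at least $(3R^2/512\,\xi^2)^3$ states. By eq.~(\ref{loc1}), the mean density of the filled band in $|r-R|\leq R/4+2\xi$ obeys
\begin{equation}
\rho\geq c\,R^2/\xi^6
\label{density}
\end{equation}
with $c$ a numerical constant. This holds for every gauge group, isospin and radial profile. An isotropic gapped band therefore has either finitely many states or unbounded density.

The example~(\ref{excount}) attains the bound up to a constant whenever $I\lesssim bR^2$. For a degenerate level the bound can also be read as $m\Delta\lesssim\rho^{1/3}R^{-2/3}$, so at fixed density the gap must close. The example attains this too, with $I$ fixed and $b\propto R^{-2/3}$. For a thin shell, eq.~(\ref{count}) gives of order $(s/\xi^2)^3$ states per unit boundary volume, which is the scaling found in the planar model of ref.~\cite{lzw}.

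\section{The boundary}

\subsection{One-dimensional channels}

Confine the fermions by a potential $\kappa r$. For a degenerate level with a large gap the edge Hamiltonian is $\kappa\hat r$, and the edge of a droplet of radius $r_0$ consists of the states with $r_v$ near $r_0$. We treat all edges with $R\leq r_0\leq2R$ together, where $R\geq2\xi$. Let ${\cal S}$ be the span of the states with $R\leq r_v\leq2R$. Let $H'$ be $\kappa\hat r$, or any other isotropic Hamiltonian on ${\cal S}$.

Fix a length $\delta$. Call the type $\lambda$ {\it narrow} if all its highest weight states in ${\cal S}$ have $\langle x_3^2+x_4^2\rangle\leq\delta^2$, or if all have $\langle x_1^2+x_2^2\rangle\leq\delta^2$. Otherwise call it {\it wide}.

The narrow states form a collection of one-dimensional systems, in the following sense. In the first case let ${\cal C}_\lambda$ be the space of highest weight states. In the second let it be the space with $(K_{1,3},K_{2,3})=(k_1,-k_2)$, which is obtained from the highest weight states by a rotation that exchanges the two planes. Let ${\cal C}$ be the sum of the ${\cal C}_\lambda$ over narrow $\lambda$. It is preserved by $H'$. The operator $x_3^2+x_4^2$ commutes with $K_{1,3}$ and $K_{2,3}$, so it has no matrix elements between different ${\cal C}_\lambda$. Every wave packet in ${\cal C}$ therefore satisfies
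\begin{equation}
\langle x_3^2+x_4^2\rangle\leq\delta^2\qquad\mbox{for all times.}
\label{tube}
\end{equation}
A packet at the edge stays in a tube around a great circle.

By Schur's lemma, the propagator on the narrow states is an average over rotated copies of this tube:
\begin{equation}
e^{-iH't}\,\Pi_{\rm narrow}=\int dG\ G\,\bigl[d_1d_2\,e^{-iH't}\,\Pi_{\cal C}\bigr]\,G^{-1}\ .
\end{equation}
Here $G$ runs over $SU(2)\times SU(2)$ with normalized measure, and $d_1d_2$ is regarded as an operator. The copies are labeled by oriented great circles. As $R\to\infty$ at fixed $\delta$ they become straight channels, labeled by a direction and a transverse position, as in ref.~\cite{ep}.

An ordinary three-dimensional particle behaves differently. For a scalar of momentum $p$ on an $S^3$ of radius $R$, the highest weight state is $(x_1+ix_2)^{pR}$ and has $\langle x_3^2+x_4^2\rangle\approx R/p$. Because of diffraction it is wide for any fixed $\delta$ once $R$ is large.

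\subsection{Counting the wide states}

Let $N$ be the number of band states with $r_v\leq3R$, and define
\begin{equation}
{\cal K}=N\,\frac{\xi^6}{R^6}\ ,\qquad {\cal K}'=\frac N{I_0+1}\,\frac{\xi^4}{R^4}\ .
\end{equation}
{\it For every $\delta$, the number of wide states in ${\cal S}$ satisfies}
\begin{equation}
\frac{N_{\rm wide}}N\leq\min\left\{95\Bigl(\frac{{\cal K}\,\xi^2}{\delta^2}\Bigr)^{1/3},\ 216\Bigl(\frac{{\cal K}'\xi^2}{\delta^2}\Bigr)^{1/2}\right\}.
\label{wide}
\end{equation}

To prove this take $u_v=r_v$. By eq.~(\ref{average}) there is a $u$ between $2R$ and $3R$ with
\begin{equation}
g\equiv g(\Gamma_u)\leq4\xi^2N\,\frac{4R+\xi}R\leq18\,\xi^2N\ .
\label{gbound}
\end{equation}
Apply section~4.2 to $\Gamma_u$, which contains ${\cal S}$, and set $\delta_\lambda^2=\min(\alpha_\lambda,\beta_\lambda)/d_1d_2$. The trace of a positive operator bounds its norm, so a wide type has $\delta_\lambda>\delta$.

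Let $n_\lambda$ be the number of states of type $\lambda$ in ${\cal S}$. Then $M_\lambda\geq n_\lambda R^2$, and the larger of $\alpha_\lambda,\beta_\lambda$ is at least half of this. Inequalities~(\ref{ineq2}) and~(\ref{ineq1}) give
\begin{equation}
\sum_\lambda n_\lambda\,d_1d_2\,\delta_\lambda^2\leq\frac{8g^2}{R^2}\ ,\qquad
\sum_\lambda\frac{n_\lambda}2\Bigl(\frac1{d_1}+\frac1{d_2}\Bigr)\leq\frac g{R^2}\ .
\label{two}
\end{equation}
The second sum is at least $\sum_\lambda n_\lambda/\sqrt{d_1d_2}$, so H\"older's inequality gives
\begin{equation}
N_{\rm wide}\,\delta^{2/3}\leq\sum_\lambda n_\lambda\delta_\lambda^{2/3}\leq\frac{2g^{4/3}}{R^2}\ .
\end{equation}
With eq.~(\ref{gbound}) this is the first bound.

For the second, evaluate the wavefunctions of a multiplet at a point of the 4-axis where they do not all vanish. This gives a nonzero $SO(3)$-covariant map from the multiplet to the isospin space. The multiplet contains only spins up to $k_1+k_2$, so $k_1+k_2\geq I_0$, that is, $d_1+d_2\geq2(I_0+1)$. The second sum in eq.~(\ref{two}) is then at least $(I_0+1)\sum_\lambda n_\lambda/d_1d_2$. By the Schwarz inequality,
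\begin{equation}
N_{\rm wide}\,\delta\leq\sum_\lambda n_\lambda\delta_\lambda\leq\left[\frac{8g^3}{(I_0+1)R^4}\right]^{1/2},
\end{equation}
which with eq.~(\ref{gbound}) is the second bound. QED

\subsection{Bounded kinetic energy}

It remains to see when ${\cal K}$ or ${\cal K}'$ is bounded. Let $\Gamma$ project on the $N$ states, and let $\bar p^{\,2}$ now denote their mean value of $p_ap_a$. We need a crude form of the Lieb-Thirring inequality~\cite{lt}.

For any unitary connection, the kernel of $e^{-tp_ap_a}$ is bounded pointwise in norm by the free heat kernel~\cite{hsu}. Its isospin trace on the diagonal is therefore at most $D/(4\pi t)^2$. Let $\varphi(r)$ equal $1$ for $r\leq5R$ and fall linearly to $0$ at $6R$. By eq.~(\ref{loc1}), $\Tr\varphi\Gamma\varphi\geq3N/4$. Using $e^{-x}\geq1-x$ and $\Gamma\leq1$,
\begin{equation}
\frac{3N}4-tN\Bigl(\bar p+\frac1R\Bigr)^2\leq\Tr\varphi\Gamma\varphi\,e^{-tp_ap_a}\leq\frac{D}{(4\pi t)^2}\,\frac{\pi^2(6R)^4}2\ .
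\end{equation}
The choice $t=\frac14(\bar p+1/R)^{-2}$ gives $N\leq6^4D(1+\bar pR)^4$. Thus
\begin{equation}
{\cal K}\leq6^4(1+\bar p\,\xi)^4\,\frac{D\xi^2}{R^2}\ ,\qquad
{\cal K}'\leq6^4(1+\bar p\,\xi)^4\,\frac D{I_0+1}\ .
\label{kbound}
\end{equation}

For gauge group $SU(2)$ we have $D/(I_0+1)<2$. Hence {\it for every gapped isotropic $SU(2)$ band, with any isospin and any radial profile,}
\begin{equation}
\frac{N_{\rm wide}}N\leq C\,(1+\bar p\,\xi)^2\,\frac\xi\delta\ ,
\label{su2}
\end{equation}
where $C$ is a numerical constant. The right side is independent of $R$ and $I$, so the order of the limits $R\to\infty$ and $I\to\infty$ does not matter. In the example~(\ref{example}) the channels have $\langle x_3^2+x_4^2\rangle=2/b=4\xi^2$, so the scale $\delta\sim\xi$ cannot be improved.

For a general gauge group, suppose that the band has a state between $R$ and $2R$. Eq.~(\ref{count}) bounds ${\cal K}$ below by a numerical constant, and eq.~(\ref{kbound}) then gives
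\begin{equation}
D\geq\frac{c}{(1+\bar p\,\xi)^4}\,\frac{R^2}{\xi^2}\ .
\end{equation}
For free fermions this shows, with no assumption on the field strength, that the isospin space must grow like $R^2$. If it grows no faster, then ${\cal K}$ is bounded and eq.~(\ref{wide}) again makes the wide states a small fraction when $\delta\gg\xi$.

These fractions are measured relative to $N$. The shell ${\cal S}$ holds a finite part of $N$ whenever the density is roughly uniform, or follows a growing power of $r$. Divide it into thin layers, each of which is the edge for some Fermi energy. If a fraction $\epsilon$ of ${\cal S}$ is wide, then the layers in which more than a fraction $\sqrt\epsilon$ is wide hold at most a fraction $\sqrt\epsilon$ of the states. In this sense a typical edge is one-dimensional.

\section{Discussion}

The features found in ref.~\cite{ep} are thus consequences of isotropy and a gap. The isospin must grow like $R^2$, even with interactions. The density of a gapped band must grow like $R^2$, whatever the isospin. The boundary of a gapped $SU(2)$ band with bounded kinetic energy consists, apart from a small fraction of its states, of channels of microscopic width.

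Each known exception gives up one of the assumptions. The Abelian model of ref.~\cite{ep} and the lattice models~\cite{qhz} give up isotropy. The $I=\half$ model of ref.~\cite{lw} keeps it, but its field strength, kinetic energy and density all diverge with $R$, and eq.~(\ref{density}) shows that no change of radial profile can make the density finite while keeping the gap. Eq.~(\ref{wide}) leaves one further possibility. A finite fraction of the edge states might diffract if the internal space were reducible and much larger than $R^2/\xi^2$.

We should note the limits of what has been shown. The numerical constants, apart from that in~(\ref{ineq3}), are not expected to be optimal. The bound~(\ref{gap}) assumes that the pair potential does not act on isospin. The results of sections~4 and~5 are for free fermions. Eq.~(\ref{wide}) concerns most edge states rather than all of them, so it allows special edge positions like the Weyl point of ref.~\cite{lzw}. It also says nothing about the dispersion along a channel. Whether interactions can join the channels into a three-dimensional theory remains open, but by eq.~(\ref{gap}) isospin-independent forces cannot do so at finite isospin while the bulk stays gapped and its field strength and energy per particle stay bounded.

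\end{document}
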